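\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Main Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Interpolation in a fixed projective space]{Interpolation for higher-dimensional varieties in a fixed projective space}
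\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $k\geq 2$, and fix $r>k$. We show that maps of large degree from $X$ to $\pp^r$ pass through exactly the expected number of general points, even when tangent spaces or higher jets of bounded order are prescribed. We also show, for every $d\geq 3$, that the $k$-folds in $\pp^{2k+1}$ parameterized by forms of degree $d$ pass through exactly $2\binom{k+d}{k}-k-1$ general points.
\end{abstract}

\maketitle

\section{Introduction}

The number of general points on a curve of general moduli is now known in every projective space. This paper takes up the same problem in higher dimension. We work over $\cc$.

\begin{question}
Let $X$ be a smooth projective variety of dimension $k\geq 2$, let $L$ be a line bundle on $X$, and let $r>k$. Through how many general points of $\pp^r$ can one pass the image of a map given by $r+1$ sections of $L$?
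\end{question}

Say that $f\in H^0(L)^{r+1}$ is \defi{immersive at $p$} if it defines a map to $\pp^r$ near $p$ with injective differential at $p$. The tuples $(f,p_1,\dots,p_n)$ with $f$ immersive at every $p_i$ form a smooth irreducible variety $M_n$, and we ask whether
\[\ev\colon M_n\to(\pp^r)^n,\qquad (f,p_1,\dots,p_n)\mapsto(f(p_1),\dots,f(p_n)),\]
is dominant. The image of $f$ is unchanged by scaling, and by the group $\Aut(X,L)$ of automorphisms that preserve the class of $L$. This leaves
\[v(L)=(r+1)h^0(L)-1-\dim\Aut(X,L)\]
parameters, and each point should impose $r-k$ conditions on them.

One can also prescribe higher order contact. A \defi{jet of multiplicity $\nu$} is a subscheme cut out by $\mm_q^\nu$ on a smooth $k$-dimensional germ at a point $q\in\pp^r$. For $\nu=1$ this is a point, and for $\nu=2$ it is a point with a $k$-plane through it. These jets form a smooth irreducible variety $\mathcal{J}_\nu$. Given $\mu_1,\dots,\mu_n$, there is again an evaluation map $M_n\to\prod\mathcal{J}_{\mu_i}$. When it is dominant, we say that $(X,L)$ \defi{passes through general jets} of these multiplicities. Our main result is that in large degree the parameter count is exactly right, for every $X$ and every $r$.

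\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $k\geq2$, let $A$ be ample, and fix $r>k$ and $\mu\geq1$. For all sufficiently large $d$, all $n$, and all $1\leq\mu_1,\dots,\mu_n\leq\mu$, the pair $(X,A^d)$ passes through general jets of multiplicities $\mu_1,\dots,\mu_n$ in $\pp^r$ if and only if
\[(r-k)\sum_{i=1}^n\binom{\mu_i+k-1}{k}\leq v(A^d).\]
In particular, the largest number of general points of $\pp^r$ through which it passes is $\lfloor v(A^d)/(r-k)\rfloor$.
\end{thm}

When $r\geq 2k+1$, the interpolating maps can be taken to be embeddings. Thus $k$-folds in $\pp^{2k+1}$ are the natural analogue of space curves. For $X=\pp^k$ we can treat this case without assuming that the degree is large.

\begin{thm}\label{rational}
Let $k\geq2$ and $d\geq3$. The $k$-folds in $\pp^{2k+1}$ parameterized by forms of degree $d$ on $\pp^k$ pass through
\[2\binom{k+d}{k}-k-1\]
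general points, and no more. More generally, suppose that $r>k$, that $r-k$ divides $k+1$, and that $d\geq2$ and $(d,r)\neq(2,2k+1)$. Then $(\pp^k,\O(d))$ passes through $v(\O(d))/(r-k)$ general points of $\pp^r$, and no more.
\end{thm}

At $k=1$ the displayed number is $2d$. This is the count found by Vogt \cite{vogt} for Brill--Noether space curves, with two exceptions. Larson and Vogt \cite{lv} solved the problem for Brill--Noether curves in every $\pp^r$, following work on rational curves \cite{sac,ran} and nonspecial curves \cite{aly}.

In higher dimension, the earlier results that we know of concern particular classes of varieties. These include the Veronese surface \cite{coble}, rational scrolls \cite{coskun,ranscroll}, varieties of minimal degree \cite{landesman}, del Pezzo surfaces and balanced complete intersections \cite{lp}, and quadratic Veronese varieties of odd dimension \cite{shang}. In Theorem \ref{main} the variety is arbitrary. The linear series is far from complete, and the number of points grows like $d^k$ while the ambient space stays fixed.

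As for curves, we study the problem through the normal sheaf. Throughout, put
\[m=r+1,\qquad a=r-k,\qquad R_\nu=a\binom{\nu+k-1}{k}.\]
Let $\Sigma_L$ be the bundle of differential operators of order at most one on $L$. It is an extension of $T_X$ by $\O_X$, and $h^0(\Sigma_L)=1+\dim\Aut(X,L)$. An element $f\in H^0(L)^m$ defines a map $j_f\colon\Sigma_L\to L^{\oplus m}$, whose columns in local coordinates are $f,\partial_1f,\dots,\partial_kf$. It has rank $k+1$ exactly where $f$ is immersive. If $f$ is immersive somewhere, define the rank $a$ sheaf $N_f$ by
\begin{equation}\label{normal}
0\to\Sigma_L\xrightarrow{j_f}L^{\oplus m}\to N_f\to0.
\end{equation}
For an embedding, this is the normal bundle. If $H^1(L)=0$, we obtain an exact sequence
\begin{equation}\label{sections}
0\to H^0(\Sigma_L)\to H^0(L)^m\to H^0(N_f)\to H^1(\Sigma_L)\to0.
\end{equation}
For a subspace $T\subseteq H^1(\Sigma_L)$, let $V_f^T\subseteq H^0(N_f)$ be its preimage. It has dimension $v(L)+\dim T$.

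\begin{defin}
A subspace $V\subseteq H^0(N_f)$ satisfies \defi{interpolation up to multiplicity $\mu$} if, for all $n$, all $1\leq\mu_i\leq\mu$, and general $p_1,\dots,p_n\in X$, the map
\begin{equation}\label{evaluation}
V\to\bigoplus_{i=1}^n N_f\otimes\O_X/\mm_{p_i}^{\mu_i}
\end{equation}
is injective or surjective.
\end{defin}

\begin{prop}\label{mainprop}
In the situation of Theorem \ref{main}, let $L=A^d$ with $d$ sufficiently large. For every $T\subseteq H^1(\Sigma_L)$ and general $f\in H^0(L)^m$, the space $V_f^T$ satisfies interpolation up to multiplicity $\mu$. In particular, so does $H^0(N_f)$.
\end{prop}

\begin{prop}\label{ratprop}
In the situation of Theorem \ref{rational}, the space $V_f^0=H^0(N_f)$ satisfies interpolation up to multiplicity $1$ for general $f$.
\end{prop}

These propositions imply the two theorems. Indeed, in suitable affine coordinates the image of an analytic neighborhood of $p_i$ is the graph of a function $\varphi$ from an open subset of $\cc^k$ to $\cc^a$. Coordinates on $\mathcal{J}_{\mu_i}$ are a point $z\in\cc^k$ and the derivatives of $\varphi$ at $z$ of order less than $\mu_i$. Moving $p_i$ moves $z$ freely, and a first order deformation of $f$ changes $\varphi$ by the corresponding section of $N_f$. So the differential of the evaluation map is surjective if and only if \eqref{evaluation} is surjective for $V=V_f^0$. By generic smoothness, this holds at a general point of $M_n$ if and only if the evaluation map is dominant.

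\begin{rem}
The subspace $T$ lets the moduli of $X$ vary. Suppose that $(X,L)$ moves in a family over a smooth base, with Kodaira--Spencer image $T$. The same argument shows that members of the family pass through general jets whenever $\sum R_{\mu_i}\leq v(L)+\dim T$.
\end{rem}

The one result about curves that we need is the following. A bundle on $\pp^1$ is \defi{balanced} if the degrees of its line bundle summands differ by at most one.

\begin{thm}[{\cite{sac,ran}; see also \cite[Theorem 1.4]{lv}}]\label{sacchiero}
For $d\geq r\geq3$, a general rational curve of degree $d$ in $\pp^r$ has balanced normal bundle.
\end{thm}

Section \ref{sec:rational} proves Proposition \ref{ratprop} by moving all of the points towards a line, in the spirit of the Horace method \cite{horace}. That argument depends on the divisibility hypothesis, so Proposition \ref{mainprop} needs a different one. In Section \ref{sec:stability} we prove a stability inequality for the sections of $N_f$, which remains valid when $f$ has prescribed base points. This is where $k\geq2$ is essential. In Section \ref{sec:large} we deduce that \eqref{evaluation} can miss maximal rank only by a bounded amount, and then use the base points to remove the error.

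\begin{rem}
We do not make the lower bound on $d$ in Theorem \ref{main} explicit, and it depends on $r$. In particular, the theorem says nothing about complete linear series. The case $(d,r)=(2,2k+1)$ is left out of Theorem \ref{rational} only because our proof does not apply to it.
\end{rem}

\section{Rational Varieties of Small Codimension}\label{sec:rational}

In this section $X=\pp^k$ and $L=\O(d)$. Then $\Sigma_L\simeq\O(1)^{k+1}$, and $j_f$ is the matrix of partial derivatives of $f$. We use coordinates $x_0,x_1,y_1,\dots,y_{k-1}$, and write $\ell$ for the line $y_1=\dots=y_{k-1}=0$. The first lemma has no divisibility hypothesis, and will be used again in Section \ref{sec:stability}.

\begin{lem}\label{line}
Suppose that $d\geq2$ and $k<r\leq kd$. Then a general $f$ is immersive along $\ell$, and $N_f|_\ell$ is balanced of degree $md-k-1$.
\end{lem}

\begin{proof}
Write $f\equiv g+\sum y_ih_i$ modulo $\I_\ell^2$, where $g$ and the $h_i$ are general $m$-tuples of binary forms of degrees $d$ and $d-1$ respectively. Let $E$ be the normal bundle of $g\colon\ell\to\pp^r$. If $d\geq r$, then $E$ is balanced by Theorem \ref{sacchiero}. If $d<r$, then $g(\ell)$ is a rational normal curve in its span, and $E\simeq\O(d+2)^{d-1}\oplus\O(d)^{r-d}$.

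The map $H^0(\O_\ell(d-1))^m\to H^0(E(-1))$ is surjective. So $Q=N_f|_\ell$ is the cokernel of a general map $\O(1)^{k-1}\to E$. As $E(-1)$ is globally generated of rank greater than $k-1$, this map is injective on every fiber. This proves everything except that $Q$ is balanced.

We claim that $\Ext^1(E,Q)=0$. If $E$ is balanced, this holds because $Q$ is a quotient of $E$. In the other case, it is enough to see that the quotient $Q$ of $\O(d)^m$ has no summand $\O(d)$. Such a summand would give a linear relation among the components of $f$ modulo $\I_\ell^2$. But these are $m$ general elements of a space of dimension $kd+1\geq m$.

Now vary the map $\O(1)^{k-1}\to E$. The Kodaira--Spencer map of the family of cokernels is the composition
\[\Hom(\O(1)^{k-1},E)\to\Hom(\O(1)^{k-1},Q)\to\Ext^1(Q,Q).\]
The first arrow is surjective since $H^1(\O_\ell)=0$, and the second is surjective by the claim. At a general point of the family the splitting type is locally constant, so the composition is zero. Hence $\Ext^1(Q,Q)=0$, which means that $Q$ is balanced.
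\end{proof}

For the rest of the section, assume the hypotheses of Theorem \ref{rational}. Then $q=m/a$ is an integer, and $a(q-1)=k+1$. For $0\leq e\leq d$, let $U_e$ be the image of
\[H^0(\O_\ell(e))^m\to H^0(N_f|_\ell(e-d)),\]
and put $n_e=q(e+1)-(q-1)\max(0,e-d+2)$.

\begin{lem}\label{rows}
For general $f$, the space $U_e$ has dimension $an_e$, and none of its nonzero elements vanishes at $n_e$ general points of $\ell$.
\end{lem}

\begin{proof}
By Lemma \ref{line}, $N_f|_\ell\simeq\O(q(d-1)+1)^a$. If $e\geq d-2$, then $H^1(\O_\ell(e-d+1))=0$. So $U_e=H^0(\O(n_e-1))^a$, and the result follows.

Suppose that $e<d-2$. We must show that evaluation at $q(e+1)$ general points gives an injection
\[H^0(\O_\ell(e))^m\to\bigoplus_i N_f(e-d)|_{p_i}.\]
This is an open condition on those $f$ that are immersive at the $p_i$. Take $f=x_0^{d-e-2}f'$, with $f'$ general of degree $e+2$. Away from $x_0=0$, the quotients $N_f(e-d)$ and $N_{f'}(-2)$ of $\O(e)^m$ agree. So the first paragraph, applied to $f'$, gives the result as long as $r\leq k(e+2)$.

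The only remaining case is $e=0$ and $r=2k+1$. Here $q=2$, and we need the images of $j_f$ at two points to be complementary in $\cc^{2k+2}$. This holds for general $f$, because forms of degree $d\geq3$ take arbitrary first order expansions at two points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ratprop}]
Let $\beta$ range over the elements of $\nn^{k-1}$ with $|\beta|\leq d$, and put $n=\sum_\beta n_{d-|\beta|}$. Then
\[an=m\binom{k+d}{k}-(k+1)\bigl(2+(k-1)\bigr)=h^0(N_f).\]
So it is enough to find $n$ points at which \eqref{evaluation} is surjective.

Work in the chart $x_0=1$, with coordinates $(x,y)$. Near a point of $\ell$, the projection $\O^m\to N_f$ is given in a local frame by an $a\times m$ matrix $\Phi(x,y)$. The space $U_e$ consists of the functions $\Phi(x,0)\sigma(x)$ with $\sigma\in\cc[x]^m$ of degree at most $e$. In particular $U_e\subseteq U_{e+1}$. Choose a space $\tilde U_e$ of such $\sigma$ that maps isomorphically to $U_e$.

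For each $\beta'$ with $|\beta'|\leq d$, take $n_{d-|\beta'|}$ points $(x,\tau\beta')$, where the values of $x$ are general and $\tau$ is a parameter. Evaluate at all these points the sections
\[\tau^{-|\beta|}y^\beta\,\Phi(x,y)\sigma(x),\qquad\sigma\in\tilde U_{d-|\beta|}.\]
As $\tau\to0$, the resulting square matrix tends to the matrix that evaluates $\bigoplus_\beta y^\beta U_{d-|\beta|}$ at the points $(x,\beta')$. Since the $U_e$ are nested, this space also equals $\bigoplus_\beta\binom{y}{\beta}U_{d-|\beta|}$, where $\binom{y}{\beta}=\prod_i\binom{y_i}{\beta_i}$. Now $\binom{\beta'}{\beta}=0$ unless $\beta_i\leq\beta'_i$ for all $i$. So the limit is block triangular for this decomposition, and its diagonal blocks are invertible by Lemma \ref{rows}. The matrix is therefore invertible for general $\tau$.
\end{proof}

\section{Sections of the Normal Sheaf in Large Degree}\label{sec:stability}

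We return to an arbitrary $X$, and fix $r$ and $\mu$. Treating the residue classes of $d$ modulo a large integer separately, we may change notation and assume that
\[L=L_d,\qquad\text{where } L_e=B\otimes A^e.\]
Here $A$ is very ample, $B$ is globally generated, and $L_e$ has no higher cohomology for $e\geq-k$.

General sections $x_0,x_1,y_1,\dots,y_{k-1}$ of $A$ define a finite map $\pi\colon X\to\pp^k$, whose degree we call $\delta$. The $y_i$ cut out a flag of smooth irreducible varieties
\[X=X_k\supset X_{k-1}\supset\dots\supset X_1=Y=\pi^{-1}(\ell).\]
By the Koszul complex, $H^0(X,L_e)\to H^0(Y,L_e)$ is surjective for $e\geq0$. Fix a point $o\in Y$ at which $\pi$ is \'etale and $x_0\neq0$, and fix $u\in H^0(B)$ with $u(o)\neq0$. All implied constants below depend only on these data and on $r$ and $\mu$. Put
\[h=h^0(L)=\delta d^k/k!+O(d^{k-1}).\]
Since $\Sigma_L$ is an extension of $T_X$ by $\O_X$, its cohomology has bounded dimension. So $h^0(N_f)=mh+O(1)$ by \eqref{sections}.

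Finally, fix a finite subscheme $Z\subset X\smallsetminus Y$. \emph{Throughout this section, $d$ is large in terms of all these data, including $Z$, and $f$ is a general element of $H^0(L\otimes\I_Z)^m$.}

For $W\subseteq H^0(N_f)$, let $\rho_\nu(W)\leq R_\nu$ be the rank of $W\to N_f\otimes\O_X/\mm_p^\nu$ at a general point $p$. Thus $\rho_1(W)$ is the rank of the subsheaf generated by $W$. We will prove the following.

\begin{prop}\label{stable}
The sheaf $N_f$ is torsion-free. Moreover, there is an $\epsilon>0$, independent of $d$, such that every $W\subseteq H^0(N_f)$ with $\rho_\mu(W)<R_\mu$ satisfies
\[\dim W\leq(1-\epsilon)\,\frac{\rho_\nu(W)}{R_\nu}\,mh\qquad\text{for all }1\leq\nu\leq\mu.\]
\end{prop}

We begin on the curve $Y$. Let $J\subseteq\O_Y^m$ be the image of $(\Sigma_L\otimes L^{-1})|_Y$ under $j_f$. Put
\[\eta=\frac{1}{4m^2},\qquad s_e=\left\lceil\frac{m\delta e}{a}\right\rceil+\deg B|_Y+\delta+1.\]

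\begin{lem}\label{curve}
The following statements hold.
\begin{enumerate}
\item The map $f$ is immersive along $Y$.
\item For $r\leq e\leq d$, the elements of $H^0(Y,L_e)^m$ whose images in $(N_f\otimes A^{e-d})|_Y$ vanish to order at least $s_e$ at $o$ form a space of dimension $O(1)$.
\item If $G'\subseteq\O_Y^m$ is a subbundle of degree at least $-m\eta\delta d$, then $G'+J$ has rank $\min(m,\rk G'+k+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
All three statements depend only on $f$ modulo $\I_Y^2$. By Serre vanishing, $H^0(L\otimes\I_Z)$ surjects onto $H^0(L\otimes\O_X/\I_Y^2)$. By Riemann--Roch on $Y$, the latter space surjects onto $\bigoplus L\otimes\O_X/\mm_p^2$, where $p$ runs over any $\lfloor\delta d/3\rfloor$ distinct points of $Y$. So the matrices $j_f(p)$ can be prescribed arbitrarily at that many points.

(1) The $m\times(k+1)$ matrices that are not injective have codimension $a+1\geq2$, and $Y$ is a curve.

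(2) By semicontinuity, it is enough to find for each $e$ one example that is immersive at $o$. By the first paragraph, it need not vanish on $Z$. Take $ux_0^{d-e}\pi^*f'$, where $f'$ is a general $m$-tuple of forms of degree $e$ on $\pp^k$. An element $\sigma$ as in the statement then gives a section of $B\otimes\pi^*(N_{f'}|_\ell)$ that vanishes to order at least $s_e$ at $o$. By Lemma \ref{line}, this bundle is a sum of line bundles of degree less than $s_e$, so the section is zero. Hence $\sigma$ comes from the fixed space $H^0(Y,B\otimes A)^{k+1}$.

(3) Let $Q'=\O_Y^m/G'$. The bundle $G'^\vee\otimes Q'$ is globally generated, so its $h^0$ is at most the sum of its degree and its rank. Its space of sections is the tangent space to the Quot scheme. The subbundles in question therefore form finitely many families, each of dimension at most
\[m^2\eta\delta d+m^2=\delta d/4+m^2.\]
For fixed $G'$, failure of the conclusion imposes a nontrivial closed condition on $j_f(p)$ at each $p\in Y$. It therefore has codimension at least $\lfloor\delta d/3\rfloor$ in $H^0(L\otimes\I_Z)^m$. For large $d$ this exceeds $\delta d/4+m^2$.
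\end{proof}

The curve $Y$ meets every divisor of $X$. So by part (1), $f$ is immersive outside a set of codimension at least two. It follows from \eqref{normal} that $N_f$ is torsion-free.

Next we bound the sections of a proper subsheaf by slicing down to $Y$, as in the Le Potier--Simpson estimate \cite[Section 3.3]{hl}. On the curve we only have an inequality of semistability type. Summing over the slices makes it strict, with a margin of order $d^k$.

\begin{lem}\label{subsheaf}
If $W\subseteq H^0(N_f)$ has $\rho_1(W)=b$ with $0<b<a$, then $\dim W\leq(bm-\eta)h/a$.
\end{lem}

\begin{proof}
The generic span of $W$ corresponds, by \eqref{normal}, to a subspace $G_k\subset\cc(X)^m$ of dimension $k+1+b$ that contains the columns of $j_f$. Given $G_j\subset\cc(X_j)^m$, let $G_{j-1}\subset\cc(X_{j-1})^m$ consist of the restrictions of those vectors of $G_j$ that are regular at the generic point of $X_{j-1}$. This subspace has the same dimension. In the end $G_1$ defines a subbundle $G\subset\O_Y^m$ of rank $k+1+b$, and $G$ contains $J$.

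Let $w_j(e)$ be the dimension of the space of elements of $H^0(X_j,L_e)^m$ that lie generically in $G_j\otimes L_e$. Restriction to $X_{j-1}$ gives $w_j(e)\leq w_j(e-1)+w_{j-1}(e)$. Since $W\cap V_f^0$ has bounded codimension in $W$, we get
\begin{equation}\label{slices}
\dim W\leq w_k(d)+O(1)\leq\sum_{j\geq0}\binom{j+k-2}{k-2}h^0(G\otimes L_{d-j})+O(1).
\end{equation}
Only $d+O(1)$ terms of the sum are nonzero.

Write the Harder--Narasimhan slopes of $G$, repeated according to rank, as $-g_i\delta d$ with $0\leq g_1\leq\dots\leq g_{k+1+b}$. A semistable bundle of slope $s$ has at most $\max(0,s+1)$ sections per unit of rank. Combined with Riemann--Roch for the terms of the filtration, this gives
\[h^0(G\otimes L_e)=\delta\sum_i\max(0,e-g_id)+O(1),\]
uniformly in $e$. Put $\xi_i=\max(0,1-g_i)\in[0,1]$. Then \eqref{slices} becomes
\begin{equation}\label{powers}
\dim W\leq h\sum_i\xi_i^k+O(d^{k-1}).
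\end{equation}

There are two constraints on the $\xi_i$. First, the image of $G\otimes L$ in $N_f|_Y$ is a subbundle of rank $b$. So Lemma \ref{curve}(2) gives $h^0(G\otimes L)\leq bs_d+O(1)$, that is,
\[\sum_i\xi_i\leq\frac{bm}{a}+O(1/d).\]
Second, $\xi_i\leq1-\eta$ for $i>b$. Otherwise, the term $G'$ of the Harder--Narasimhan filtration corresponding to the $g_i<\eta$ would have rank at least $b+1$ and degree at least $-m\eta\delta d$. By Lemma \ref{curve}(3), the rank of $G'+J\subseteq G$ would then exceed $k+1+b$.

Since $k\geq2$, we have $\xi_i^k\leq(1-\eta)\xi_i$ for $i>b$. For $i\leq b$ we have $\xi_i^k\leq(1-\eta)\xi_i+\eta$. Hence
\[\sum_i\xi_i^k\leq(1-\eta)\frac{bm}{a}+\eta b+O(1/d)=\frac{bm-\eta b(k+1)}{a}+O(1/d).\]
The lemma now follows from \eqref{powers}.
\end{proof}

To pass from values to jets we use initial monomials. The criterion below for monomials to have independent jets is standard; see for example \cite{dumnicki}.

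\begin{proof}[Proof of Proposition \ref{stable}]
Trivialize $A$ and $B$ near $o$ by $x_0$ and $u$. Then $x=x_1-x_1(o)$ and $y_1,\dots,y_{k-1}$ are local coordinates. In a frame of $N_f$ near $o$, a section $\sigma$ is a tuple $(\sigma_1,\dots,\sigma_a)$ of rational functions regular at $o$, which we expand as power series.

Order the exponents $w=(\beta,j)$ of the monomials $y^\beta x^j$ first by $|\beta|$, then lexicographically by $\beta$, and then by $j$. The \defi{initial pair} of $\sigma\neq0$ is $(w,i)$, where $w$ is the least exponent occurring in $\sigma$, and $i$ is the least index such that $w$ occurs in $\sigma_i$. The number of initial pairs of a space of sections equals its dimension. Let
\[\Delta=\{(\beta,j):|\beta|\leq d-r,\ 0\leq j<s_{d-|\beta|}\},\qquad\text{so that}\qquad\#\Delta=\frac{mh}{a}+O(d^{k-1}).\]
Fix $\beta$ with $e=d-|\beta|\geq r$. By Lemma \ref{curve}(2), the image of $y^\beta H^0(X,L_e)^m$ in $H^0(N_f)$ has at least $m\delta e-O(1)$ initial pairs with exponent of the form $(\beta,j)\in\Delta$. Summing over $\beta$ accounts for $mh-O(d^{k-1})$ pairs. So only $O(d^{k-1})$ initial pairs of $H^0(N_f)$ have exponent outside $\Delta$.

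Now let $\Delta_i$ be the set of $w\in\Delta$ such that $(w,i)$ is an initial pair of $W$. Let $I$ be the set of $i$ such that no nonzero polynomial of degree at most $2\mu-2$ vanishes on $\Delta_i\subset\nn^k$, and let $b=\#I$. The set $\Delta$ lies in a box of side $O(d)$, so $\#\Delta_i=O(d^{k-1})$ for $i\notin I$. Therefore
\begin{equation}\label{coarse}
\dim W\leq\frac{b}{a}\,mh+O(d^{k-1}).
\end{equation}

We claim that the linear maps $W\to\cc(X)$ given by
\begin{equation}\label{functionals}
\sigma\mapsto\partial^\alpha\sigma_i,\qquad i\in I,\quad|\alpha|\leq2\mu-2,
\end{equation}
are linearly independent over $\cc(X)$. We may replace $\partial^\alpha$ by the corresponding monomial $\theta^\alpha$ in the operators $y_l\partial_{y_l}$ and $x\partial_x$. This multiplies the monomial with exponent $w$ by $w^\alpha$. For each $i\in I$, choose elements $w\in\Delta_i$ for which the matrix $(w^\alpha)$ is square and invertible, and choose sections in $W$ with initial pairs $(w,i)$. Form the square matrix $(\theta^\alpha\sigma_i)$, with one row for each chosen section. In the row of a section with initial exponent $w$, no smaller exponent occurs. Taking the coefficient at $w$ in each row gives a block triangular matrix with invertible diagonal blocks. Its determinant is a coefficient of the power series $\det(\theta^\alpha\sigma_i)$, which proves the claim.

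The number $\rho_\nu(W)$ is the rank over $\cc(X)$ of the maps $\sigma\mapsto\partial^\alpha\sigma_i$ with $|\alpha|<\nu$ and $1\leq i\leq a$. So the claim gives $\rho_\nu(W)\geq bR_\nu/a$ for $\nu\leq\mu$. As $\rho_\mu(W)<R_\mu$, it follows that $b<a$. Fix $\nu\leq\mu$. If $\rho_\nu(W)\geq bR_\nu/a+1$, the required inequality follows from \eqref{coarse}.

Suppose instead that $\rho_\nu(W)=bR_\nu/a$, and let $j\notin I$. Then there are differential operators $P_i$ and $P_i'$ of order less than $\nu$, with rational coefficients, such that
\[\sigma_j=\sum_{i\in I}P_i\sigma_i\qquad\text{and}\qquad\partial_x^{\nu-1}\sigma_j=\sum_{i\in I}P_i'\sigma_i\qquad\text{for all }\sigma\in W.\]
The independence of \eqref{functionals} forces $\partial_x^{\nu-1}\circ P_i=P_i'$. So each $P_i$ has order zero, and $\rho_1(W)=b$. If $b=0$, then $W=0$ because $N_f$ is torsion-free. If $b>0$, the inequality follows from Lemma \ref{subsheaf}.
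\end{proof}

\section{Varieties of Large Degree}\label{sec:large}

We keep the notation of Section \ref{sec:stability}. A \defi{configuration} $\Gamma$ is a collection of distinct points $p_i$ with multiplicities $1\leq\mu_i\leq\mu$. We write $|\Gamma|=\sum R_{\mu_i}$ for the dimension of the target of \eqref{evaluation}, and $V(-\Gamma)$ for its kernel. Put
\[R=R_\mu,\qquad\gamma=\mu R^2.\]

The exchange argument in the next proof is the stationarity argument of \AA dlandsvik \cite{adl} and Nenashev \cite{nen}, as developed by Blomenhofer and Casarotti \cite{bc,bc2}. Proposition \ref{stable} takes the place of the irreducible representation used in \cite{nen,bc,bc2}. What matters for us is that the bound $\gamma$ depends on neither $Z$ nor $c$.

\begin{lem}\label{bounded}
Fix $Z$ and a constant $c$. Let $d$ be sufficiently large, and let $f\in H^0(L\otimes\I_Z)^m$ be general. Let $V\subseteq H^0(N_f)$ be a subspace, and let $\Gamma$ be a general configuration with $|\Gamma|\geq mh-c$. If \eqref{evaluation} is neither injective nor surjective, then its kernel and its cokernel both have dimension at most $\gamma$.
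\end{lem}

\begin{proof}
Define a chain $\Gamma_{-R}\subset\dots\subset\Gamma_0=\Gamma\subset\dots\subset\Gamma_R$ as follows. To go up from $\Gamma_0$, add at each step one general point of each multiplicity $1,\dots,\mu$. To go down, remove at each step one point of each multiplicity that is still present. Each step changes $|\Gamma_j|$ by at most $\mu R$. The integers $\rho^{(j)}=\rho_\mu(V(-\Gamma_j))$ are nonincreasing in $j$. We claim that if $\rho^{(j)}=\rho^{(j+1)}$, then the common value is $0$ or $R$.

For a configuration $\Gamma'$, let $F(\Gamma')\subseteq\cc(X)^R$ be the span over $\cc(X)$ of the vectors $(\partial^\alpha\sigma)_{|\alpha|<\mu}$ with $\sigma\in V(-\Gamma')$. Its dimension is $\rho_\mu(V(-\Gamma'))$. Suppose that $\rho^{(j)}=\rho^{(j+1)}$. Then $F(\Gamma_j)$ is unchanged when we add a general point $p$ of any multiplicity that occurs in $\Gamma_j$. By symmetry, it is unchanged again if we then remove another point of that multiplicity. Replacing all of the points in this way, one at a time, shows that $F(\Gamma_j)$ is a fixed subspace $F$, independent of the general configuration $\Gamma_j$.

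Let $W=\{\sigma\in V:(\partial^\alpha\sigma)_{|\alpha|<\mu}\in F\}$. This space is also independent of $\Gamma_j$, and it contains $V(-\Gamma_j)$. All subspaces between $V(-\Gamma_j)$ and $W$ have the same $\rho_\nu$, for each $\nu\leq\mu$. Imposing the points of $\Gamma_j$ on $W$ one at a time therefore gives $\dim W\geq\sum\rho_{\mu_i}(W)$, where the sum is over the points of $\Gamma_j$. If $\rho^{(j)}<R$, then Proposition \ref{stable} yields
\[\dim W\geq\frac{|\Gamma_j|}{(1-\epsilon)mh}\dim W.\]
Since $|\Gamma_j|\geq mh-c-\gamma$, this forces $W=0$ for large $d$. The claim follows.

If $\rho^{(j)}=0$, then $V(-\Gamma_j)=0$, because $N_f$ is torsion-free. If $\rho^{(j)}=R$, then $\rho_\mu(V(-\Gamma'))=R$ for every subconfiguration $\Gamma'\subseteq\Gamma_j$. In that case each successive point imposes the full number of conditions, so evaluation on $\Gamma_j$ is surjective.

Our hypothesis thus gives $0<\rho^{(0)}<R$. By the claim, $\rho^{(R)}=0$ and $\rho^{(-R)}=R$. So evaluation becomes injective after adding at most $\mu R^2$ conditions, and surjective after removing at most $\mu R^2$ conditions.
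\end{proof}

To remove the bounded error, we will place some of the points at base points of $f$. At each of them, one of the limiting linear conditions moves freely in a pencil. This plays a role like that of the linearly general modifications in \cite[Proposition 4.10]{aly}. The effect of such conditions is computed by Rado's theorem, in its defect form.

\begin{thm}[\cite{rado,perfect}]\label{rado}
Let $E_1,\dots,E_t$ be subspaces of a finite-dimensional complex vector space. Then general vectors $e_i\in E_i$ span a subspace of dimension
\[\min_{S\subseteq\{1,\dots,t\}}\Bigl(\dim\sum_{i\in S}E_i+t-\#S\Bigr).\]
\end{thm}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Fix $T$ and multiplicities $\mu_1,\dots,\mu_n$, and put
\[\chi=v(L)+\dim T-\sum_{i=1}^nR_{\mu_i}.\]
We must show that $\dim V_f^T(-\Gamma)\leq\max(0,\chi)$ for general $f$ and $\Gamma$. Surjectivity passes to smaller configurations, and injectivity passes to larger ones. So after adding simple points if $\chi\geq0$, or removing points if $\chi<0$, we may assume that $|\chi|\leq R$. For each $d$ this leaves finitely many lists of multiplicities, which we may treat separately.

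The sequence \eqref{sections} is compatible with base change. Hence the spaces $V_f^T$ form a vector bundle over the open set of those $f\in H^0(L)^m$ that are immersive somewhere. By semicontinuity, it is enough to prove the inequality for a single point of $M_n$.

Let $t=2\gamma$, and fix distinct points $q_1,\dots,q_t\in X\smallsetminus Y$. Let $Z$ be defined by the ideal $\prod\mm_{q_i}^{\mu+1}$. These choices do not depend on $d$, and $n\geq t$ once $d$ is large. We put the first $t$ points at the $q_i$, and let the others form a general configuration $\Gamma'$.

Let $f_0\in H^0(L\otimes\I_Z)^m$ be general, and put $V=V_{f_0}^T$. At each $q_i$, choose local coordinates $z_1,\dots,z_k$ and a trivialization of $L$. Given $\lambda\in\cc^t$, choose $g\in H^0(L)^m$ with
\[g\equiv\Bigl(1,z_1,\dots,z_k,\frac{\lambda_iz_1^{\mu_i}}{\mu_i},0,\dots,0\Bigr)\pmod{\mm_{q_i}^{\mu+1}}\qquad\text{for }1\leq i\leq t.\]
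Consider the family $f_\tau=f_0+\tau g$. For general $\tau$, the map $f_\tau$ is immersive at all $n$ points.

We compute the limit of the conditions at $q_i$. Write $\O_i=\O_X/\mm_{q_i}^{\mu_i}$. Over $\O_i$ we have $j_{f_0}=0$ and $j_{f_\tau}=\tau j_g$. So the natural surjections
\[N_{f_\tau}\otimes\O_i\to N_g\otimes\O_i\]
form a family over all $\tau$, and they are isomorphisms for $\tau\neq0$. At $\tau=0$ the source is $L^{\oplus m}\otimes\O_i$, so each $\sigma\in V$ has components $\sigma_0,\dots,\sigma_r\in\O_i$. The image of $\sigma$ in $N_g\otimes\O_i$ vanishes exactly when
\begin{equation}\label{limit}
\sigma_{k+1}=\lambda_i\,\sigma_1(q_i)\,z_1^{\mu_i-1},\qquad\sigma_{k+2}=\dots=\sigma_r=0.
\end{equation}
By semicontinuity in $\tau$, it is enough to show that for some $\lambda$, the solutions of \eqref{limit} at all the $q_i$ form a subspace of $V(-\Gamma')$ of dimension at most $\max(0,\chi)$.

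Let $\phi_i(\sigma)$ be the coefficient of $z_1^{\mu_i-1}$ in $\sigma_{k+1}$, and let $\psi_i(\sigma)=\sigma_1(q_i)$. Then \eqref{limit} consists of $R_{\mu_i}-1$ conditions that do not involve $\lambda$, together with the single condition $\phi_i=\lambda_i\psi_i$. For $S\subseteq\{1,\dots,t\}$, let $V_S\subseteq V$ be cut out by all the conditions that do not involve $\lambda$, and by $\phi_i=\psi_i=0$ for $i\in S$. These conditions are independent, because $H^0(L)$ surjects onto $H^0(L|_Z)$. Therefore
\begin{equation}\label{index}
\dim V_S-|\Gamma'|=\chi+t-2\#S.
\end{equation}

Put $\kappa_S=\dim V_S(-\Gamma')$. Apply Theorem \ref{rado} to the subspaces $\langle\phi_i,\psi_i\rangle$ of the dual of $V_\emptyset(-\Gamma')$. It shows that for general $\lambda$, the space of solutions has dimension
\[\max_S\,(\kappa_S-t+\#S).\]
We bound each term by Lemma \ref{bounded}, applied to $V_S$ and $\Gamma'$. This is allowed because $|\Gamma'|\geq mh-O(1)$. There are three cases.
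\begin{itemize}
\item If evaluation of $V_S$ on $\Gamma'$ is injective, then the term is at most $0$.
\item If it is surjective, then by \eqref{index} the term equals $\chi-\#S\leq\chi$.
\item Otherwise the kernel and cokernel have dimension at most $\gamma$, so $\kappa_S\leq\gamma$ and $\kappa_S\leq\chi+t-2\#S+\gamma$. If $\#S\leq\gamma$, the first inequality shows that the term is at most $2\gamma-t=0$. If $\#S\geq\gamma$, the second shows that it is at most $\chi$.
\end{itemize}
Every term is therefore at most $\max(0,\chi)$. This proves Proposition \ref{mainprop}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
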